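# Chiral Mesons in $AdS_5\times S^5$ with an Ultraviolet Fixed Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct supersymmetric intersecting D7-branes in $AdS_5\times S^5$ whose bifundamental mesons are chiral and whose dual, in the probe approximation, flows from an ultraviolet fixed point. The known construction on flat branes requires an irrelevant deformation with infinite D3-brane charge, which prevents the calculation of correlators. We show that branes of higher degree support smooth, source-free flux of finite charge. The net flux through the intersection vanishes, but a holonomy $\alpha$ remains at infinity, and in standard quantization branes of degrees $d_1,d_2$ have chiral index $d_1d_2\alpha$. For every $n$ we give a model with exactly $n$ massless bifundamental generations and no vector-like pairs. Their two-point function needs no ultraviolet completion, and we find it in closed form when the flux occupies a small core. A candidate dual reproduces the operator spectrum. A variant on the resolved conifold has chiral mesons that are insensitive to boundary conditions.

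## 1 Introduction

In the AdS/CFT correspondence [1], quarks are introduced by adding D7-branes to $AdS_5\times S^5$ [2], and the normalizable fluctuations of these branes are the mesons [3]. Two intersecting stacks give a product flavor group with bifundamental mesons. If such mesons are to model visible matter, their spectrum must be chiral. We work throughout in the probe approximation: we hold the D7-brane configuration fixed, take $N\to\infty$ at fixed $\lambda_t=4\pi g_sN$, and then take $\lambda_t\to\infty$.

McAllister, McGuirk and Stout [4] studied this problem for flat D7-branes. They found that the simplest chirality-inducing flux deforms the dual theory by an operator of dimension six. The induced D3-brane charge grows as $r^4$ and the non-normalizable modes grow as the exponential of $r^2$, so correlators cannot be computed without an ultraviolet completion. Other source-free fluxes on flat branes behave worse. They left open whether flux localized in the infrared could do better.

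We show that it can, in the same background and without sources, if the branes are curved. Our main example is

$$
S_1:\ z_1^d+z_2^d+(z_3-\mu)^d=\epsilon^d,\qquad S_2:\ z_3=\mu,\qquad 0<\epsilon<\mu. \tag{1.1}
$$

For each integer $0<n<d/2$ we find a supersymmetric flux on $S_1$ with the following properties.

1. It is smooth, carries finite D3-brane charge, and dies away in the ultraviolet, where the configuration becomes conformal.
2. With the standard AdS boundary conditions there are exactly $n$ massless bifundamental chiral multiplets, and none in the conjugate representation.
3. These mesons are created by operators of dimension $2-n/d$, whose two-point function is finite. For $\epsilon\ll\mu$ it is given by (4.7).

Several ingredients come from earlier work. Aharony, Fayyazuddin and Maldacena reduced fields at seven-brane intersections on $AdS_5\times S^1$ [5]. Marchesano, McGuirk and Shiu derived the warped equations for bifundamental modes [6]. The closest precedent for our chiral modes is Benini's cascade [7], based on the conifold embedding of [8], where zero modes on magnetized intersections were identified with gauge singlets of the dual. That theory has a duality wall instead of an ultraviolet fixed point. Chiral quarks and their anomalies on orbifolds of $AdS_5\times S^5$ are discussed in [9]. Our index is an instance of the boundary term of Atiyah, Patodi and Singer [10], and our line bundles are taken from Beauville's study of determinantal hypersurfaces [11]. We know of no earlier configuration in $AdS_5\times S^5$ with properties 1–3.

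In §2 we obtain the action on a warped intersection and test it on flat branes. In §3 we magnetize branes of higher degree and count the chiral mesons, and in §4 we compute their two-point function. In §5 we discuss the dual theory and the role of boundary conditions. We conclude in §6. Two analytic arguments are given in the appendices.

## 2 Bifundamental Modes on a Warped Intersection

### 2.1 The action on the intersection

The background metric is

$$
ds^2=e^{2\mathcal A}\,dx^\mu dx_\mu+e^{-2\mathcal A}\,dz_I\,d\bar z_I,\qquad e^{2\mathcal A}=\frac{r^2}{L^2},\qquad r^2=z_I\bar z_I. \tag{2.1}
$$

We place $N_a$ D7-branes, $a=1,2$, on surfaces $S_a=\{P_a=0\}\subset\mathbb C^3$. Each stack carries the curvature $F_a$ of a line bundle $\mathcal L_a$, so the flavor group $U(N_1)\times U(N_2)$ is unbroken. The configuration is supersymmetric if $P_a$ is holomorphic and $F_a$ is primitive and of type $(1,1)$ [12]. Neither condition involves the warp factor.

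Let the stacks meet transversally along a curve $\Sigma$. As $\lambda_t\to\infty$ the proper radii of curvature become large in string units while the intersection angles stay fixed. The only light bifundamental field is then a six-dimensional hypermultiplet on $\mathbb R^{3,1}\times\Sigma$ [13]. It consists of chiral superfields $\Psi_\pm$ in conjugate representations, which are sections of

$$
K_\Sigma^{1/2}\otimes\mathcal L^{\pm1},\qquad \mathcal L=\mathcal L_1\otimes\mathcal L_2^{-1}. \tag{2.2}
$$

The spin structure will matter. The strings are sections of $\mathcal L^{\pm1}$ twisted by the normal bundle of one of the branes [14], and here the normal bundles are trivialized by $dP_a$. Thus $K_\Sigma^{1/2}$ is the root trivialized by $\sqrt\varpi$, where

$$
\varpi=\frac{dz_1\wedge dz_2\wedge dz_3}{dP_1\wedge dP_2} \tag{2.3}
$$

is the nowhere-vanishing residue form on $\Sigma$.

To leading order in $\alpha'$, the fermion of the hypermultiplet obeys the massless Dirac equation. One might worry that the five-form, or the bending of the branes, adds a term of the same order. Such a term would be a gauge-invariant bilinear of a six-dimensional Weyl fermion without derivatives, and hence a vector or a three-form. Four-dimensional Lorentz invariance leaves only the components of the charge current along $\Sigma$. The element $-1\in SL(2,\mathbb Z)$ reverses this current while fixing the metric, the five-form and the embeddings, so the term is absent.

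Choose a local holomorphic coordinate $w=t+i\phi$ on $\Sigma$, and define $\Omega$ from the unwarped induced metric by

$$
e^{-4\mathcal A}ds^2_\Sigma=\Omega^2|dw|^2. \tag{2.4}
$$

The six-dimensional metric is $e^{2\mathcal A}(dx^2+\Omega^2|dw|^2)$, and the overall factor drops out of the massless Dirac equation. Supersymmetry then fixes the quadratic action:

$$
S\propto\int d^4x\,dt\,d\phi\left\{\int d^4\theta\;\Omega\left(|\Psi_+|^2+|\Psi_-|^2\right)+\left(\int d^2\theta\;2\Psi_-D_{\bar w}\Psi_++\text{c.c.}\right)\right\}. \tag{2.5}
$$

Let $u$ and $v$ be the profiles of $\Psi_+$ and $\bar\Psi_-$. A mode with $p^2=-m^2$ satisfies

$$
2D_{\bar w}u=m\Omega v,\qquad -2D_wv=m\Omega u, \tag{2.6}
$$

and its norm is $\|(u,v)\|_\Omega^2=\int\Omega(|u|^2+|v|^2)\,dt\,d\phi$. The meson masses are therefore the Dirac eigenvalues of the metric (2.4).

Suppose that an end of $\Sigma$ approaches a complex line on which the connection is flat. Taking $r\propto e^t$, we have $\Omega\to L^2/r$, and the geometry is $AdS_5\times S^1$. We absorb the holonomy into the periodicity of the fields. A mode $e^{ij\phi}$ then obeys

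$$
(\partial_t-j)u=m\Omega v,\qquad(\partial_t+j)v=-m\Omega u, \tag{2.7}
$$

with asymptotic solutions $u\sim r^j$ and $v\sim r^{-j}$. This is an $AdS_5$ hypermultiplet whose fermion has mass $|j|/L$ [15].

For $j\neq0$ we use *standard quantization*, in which the growing solution is the source. The dual fermion has dimension $2+|j|$ [16], so its chiral multiplet has

$$
\Delta=\tfrac32+|j|. \tag{2.8}
$$

This operator has the charge of $\Psi_+$ if $j<0$ and of $\Psi_-$ if $j>0$. The mesons are the solutions of (2.6) for which $u$ and $v$ decay on every end.

### 2.2 Non-chiral modes

As a test, take the unmagnetized flat branes $z_3=\mu\pm z_2\tan\theta$ of [4]. Here $\Sigma$ is the $z_1$-plane and $j\in\mathbb Z+\frac12$. We find the Kaluza–Klein tower $\Delta=k+2$, $k\ge0$, in each charge sector (cf. [5]).

These operators are absent from the spectrum computed in [4], whose dimensions grow as $\lambda_t^{1/4}$. They are nevertheless contained in the eight-dimensional equations of that paper. At $\mu=0$, with $q=\tan\theta/2\pi\alpha'$, those equations read

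$$
\begin{aligned}
\bar\partial_1\varphi_1-\bar\partial_2\varphi_2&=\pm iq\,e^{-4\mathcal A}z_2\varphi_3, &\qquad \partial_1\varphi_2+\partial_2\varphi_1&=0,\\
\partial_2\varphi_3&=\pm iq\,\bar z_2\varphi_2, & \partial_1\varphi_3&=\mp iq\,\bar z_2\varphi_1,
\end{aligned} \tag{2.9}
$$

where $\varphi_3$ is the transverse fluctuation. The ansatz in [4] makes $\varphi_3$ vanish on $\Sigma$. Take instead

$$
\varphi_3=\bar z_1^k+\bar z_2\chi,\qquad \varphi_1=\pm\frac iq\partial_1\chi,\qquad\varphi_2=\mp\frac iq\partial_2\chi,\qquad\chi=r^{k-1}Y,
$$

with $Y$ a function on $S^3$. Three of the equations hold identically. With $\xi=qL^2$, the first becomes

$$
\left[k^2-1+\nabla^2_{S^3}-4\xi^2\frac{|z_2|^2}{r^2}\right]Y=4\xi^2\,\frac{z_2\bar z_1^k}{r^{k+1}}. \tag{2.10}
$$

On functions with the angular charges of the right-hand side, $-\nabla^2_{S^3}\ge(k+1)(k+3)$. The operator in brackets is therefore negative definite, and a smooth solution exists for every $\xi$. A transverse fluctuation growing as $r^k$ sources an operator of dimension $k+3$. This is the F-component of a chiral multiplet with $\Delta=k+2$, in agreement with (2.8).

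For $\mu\neq0$ the metric (2.4) is $L^4|dz_1|^2/(|z_1|^2+\mu^2)^2$, a round sphere of radius

$$
R=\frac{L^2}{2\mu}. \tag{2.11}
$$

Its Dirac spectrum gives $2k$ vector-like pairs of mass $k/R$ for each $k\geq1$. At $\xi\gg1$ this is the light part of the gapped spectrum, which was left open in [4].

## 3 Chiral Mesons from D7-branes of Higher Degree

### 3.1 Setup and magnetization

Now let $P_a$ be a polynomial of degree $d_a$, and let $\bar S_a$ and $\bar\Sigma$ be the closures of $S_a$ and $\Sigma$ in $\mathbb P^3$. We make three generic assumptions:

- The $\bar S_a$ are smooth and meet transversally.
- The $\bar S_a$ and $\bar\Sigma$ are transverse to the plane at infinity.
- Neither surface contains the point $r=0$.

Then $\Sigma$ has $d_1d_2$ ends, each asymptotic to a complex line.

Let $\mathcal L_a$ be any holomorphic line bundle on $\bar S_a$. With $\mathsf h$ the hyperplane class, define

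$$
\sigma_a=\frac{c_1(\mathcal L_a)\cdot\mathsf h}{d_a}. \tag{3.1}
$$

We prove in Appendix A that $\mathcal L_a$ has a smooth Hermitian metric over $S_a$ whose curvature is primitive and for which

$$
|F_a|=O(r^{-3}),\qquad |e|\sim r^{\sigma_a}. \tag{3.2}
$$

Here $|F_a|$ is measured in the unwarped metric, and $e$ is a holomorphic frame near any point at infinity. The flux is thus supersymmetric and has no sources. The appendix also shows that the D3-brane charge it induces on each brane is finite,

$$
Q_3=-\frac1{8\pi^2}\int_{S_a}F_a\wedge F_a=-\frac12\big(c_1(\mathcal L_a)-\sigma_a\mathsf h\big)^2, \tag{3.3}
$$

and that

$$
\int_\Sigma F_a=0. \tag{3.4}
$$

On a plane every line bundle has $c_1=\sigma\mathsf h$, so this flux vanishes, consistently with [4]. Surfaces of higher degree have compact two-cycles that can support it.

The proper field strength is $e^{2\mathcal A}|F_a|=O(1/r)$, whereas that of [4] grows as $r^2$. The embeddings approach cones, with relative corrections of order $1/r$. In the ultraviolet each brane therefore fills $AdS_5$, wraps a fixed smooth three-manifold in $S^5$, and carries a flat connection. This limit is invariant under $SO(4,2)$, and it is the ultraviolet fixed point. Since $Q_3$ is independent of $N$, its backreaction is negligible at all radii.

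### 3.2 The meson spectrum

On a compact curve, (3.4) would imply a vector-like spectrum. Here the ends also contribute. Write

$$
\alpha=\sigma_1-\sigma_2-\tfrac12(d_1+d_2)+2+k_0, \tag{3.5}
$$

with the integer $k_0$ chosen so that $|\alpha|<\frac12$. We exclude the borderline case $|\alpha|=\frac12$, in which a mode has $j=0$. On $\bar\Sigma$ define

$$
\mathcal E=\mathcal L\otimes\mathcal O(k_0).
$$

At $m=0$ the equations (2.6) decouple. They say that $u=s\sqrt\varpi$ and $\bar v=s'\sqrt\varpi$, where $s$ and $s'$ are holomorphic sections of $\mathcal L$ and $\mathcal L^{-1}$ over $\Sigma$.

By adjunction $K_{\bar\Sigma}=\mathcal O(d_1+d_2-4)$, and $\varpi$ vanishes to order $d_1+d_2-4$ at each point at infinity. Since $e^{-w}$ is a local coordinate there, $|\varpi/dw|\sim r^{3-d_1-d_2}$. If $s$ and $s'$ have poles of orders $l$ and $l'$, then (3.2) and (3.5) give

$$
|u|\sim r^{\alpha-\frac12+l-k_0},\qquad |v|\sim r^{-\alpha-\frac12+l'-(d_1+d_2-4-k_0)}. \tag{3.6}
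$$

It follows that $j\in\alpha-\frac12+\mathbb Z$ on every end. By (2.8), the bifundamental chiral operators at the fixed point have dimensions

$$
\Delta_\pm=2\mp\alpha+k,\qquad k=0,1,2,\dots, \tag{3.7}
$$

each with multiplicity $d_1d_2$.

Equation (3.6) also shows that $u$ decays exactly when $l\le k_0$, and that $v$ decays exactly when $l'\le d_1+d_2-4-k_0$. The massless multiplets are therefore counted by

$$
n_+=h^0(\bar\Sigma,\mathcal E),\qquad n_-=h^0(\bar\Sigma,K_{\bar\Sigma}\otimes\mathcal E^{-1})=h^1(\bar\Sigma,\mathcal E). \tag{3.8}
$$

We have $\deg\mathcal E=d_1d_2(\sigma_1-\sigma_2+k_0)$, and the genus of $\bar\Sigma$ is $1+\frac12d_1d_2(d_1+d_2-4)$. The Riemann–Roch theorem gives

$$
\boxed{\,n_+-n_-=d_1d_2\,\alpha\,.} \tag{3.9}
$$

Each end contributes $\alpha$, which measures the asymmetry of its Kaluza–Klein spectrum. The zero modes are localized in the infrared: by (3.6), the fraction of their norm beyond radius $r$ falls at least as fast as $r^{-2\pm2\alpha}$.

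For branes of given degrees, (3.9) implies $|n_+-n_-|<d_1d_2/2$. Two planes, or a plane and a quadric, are not enough. The first possibility is a plane and a cubic.

### 3.3 Models with $n$ generations

When $d_2=1$, every index allowed by this bound occurs, and it occurs without vector-like pairs. To see this, take the surfaces (1.1), which satisfy the assumptions of §3.1. Set $x=(z_1,z_2,z_3-\mu)/\epsilon$ and fix $0<n<d/2$.

Following [11, §1.10], factor

$$
x_1^d-1=\prod_{i=1}^{d-n}U_i,\qquad x_2^d+x_3^d=(-1)^{d-n-1}\prod_{i=1}^{d-n}T_i,
$$

where $U_i,T_i$ are quadratic for $i\le n$ and linear for $i>n$. Let $M$ be the $(d-n)\times(d-n)$ matrix whose only nonzero entries are $M_{ii}=U_i$ and $M_{i,i+1}=T_i$, with indices taken cyclically. Then $\det M=x_1^d+x_2^d+x_3^d-1$.

We take $\mathcal L_2$ to be trivial, and define $\mathcal L_1$ by the following exact sequence on $\mathbb P^3$:

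$$
0\to\mathcal O(-2)^{d-n}\xrightarrow{\ M\ }\mathcal O^{\,n}\oplus\mathcal O(-1)^{d-2n}\to\mathcal L_1\to0. \tag{3.10}
$$

At a point where $M$ had corank two or more, $\det M$ would vanish to second order. The Fermat surface is smooth, so there is no such point, and $\mathcal L_1$ is a line bundle on $\bar S_1$.

The sequence remains exact on the plane $\bar S_2$, because $\det M$ does not vanish identically there. Line bundles on $\mathbb P^2$ have no $H^1$, and $\mathcal O(-1)$ and $\mathcal O(-2)$ have no cohomology at all. Hence $\chi(\mathcal L_1|_{\bar\Sigma})=n$, and Riemann–Roch gives

$$
\sigma_1=\frac nd+\frac{d-3}2,\qquad k_0=0,\qquad\alpha=\frac nd. \tag{3.11}
$$

Thus $\mathcal E=\mathcal L_1|_{\bar\Sigma}$. The same sequence and its twist by $\mathcal O(-1)$ give

$$
h^0(\mathcal E)=n,\qquad h^1(\mathcal E)=0,\qquad h^0(\mathcal E(-1))=0. \tag{3.12}
$$

By (3.8), $n_+=n$ and $n_-=0$. The $n$ wavefunctions are $\sqrt\varpi$ times the images of the generators of $\mathcal O^n$ in (3.10). Inverting $\mathcal L_1$ reverses the chirality.

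To find the induced charge, note that (3.10) also gives $\chi(\bar S_1,\mathcal L_1)=n$. Riemann–Roch on the surface then reads

$$
n=1+\binom{d-1}3+\frac12c_1(\mathcal L_1)^2-\frac12d(d-4)\sigma_1 .
$$

Substituting in (3.3), we obtain

$$
Q_3=\frac{d(d^2-1)}{24}-\frac{n(d-n)}{2d}. \tag{3.13}
$$

The cubic gives one generation, with $Q_3=2/3$ and lowest dimension $5/3$. Three generations arise at $d=7$, with $Q_3=92/7$ and lowest dimension $11/7$.

## 4 Correlation Functions of the Chiral Mesons

We now specialize to the models of §3.3. The $d$ operators of lowest dimension, $\Delta=2-\alpha$, correspond to the modes with

$$
j_0=\alpha-\tfrac12 .
$$

We normalize the coordinate on each end so that $r\simeq\mu e^t$.

### 4.1 Finiteness and the massless pole

Give $\Sigma$ a metric in its conformal class with cylindrical ends, and write (2.6) as $(\mathcal D-m\Omega)\psi=0$, with $\psi=(u,v)$. On each end, the self-adjoint operator $\mathcal D$ approaches a translation-invariant operator exponentially fast. That operator is invertible because no $j$ vanishes.

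Such a $\mathcal D$ is a Fredholm map from the Sobolev space $H^1$ to $L^2$ [10, 17], and it has index zero. Multiplication by $\Omega$ is a compact map between these spaces, because $\Omega\to0$. Moreover $\mathcal D-m\Omega$ is injective for non-real $m$, because $\Omega>0$. By the analytic Fredholm theorem, $(\mathcal D-m\Omega)^{-1}$ is meromorphic in $m$ with only real poles. In particular, the meson spectrum is discrete.

Away from the poles, each $\mathcal J\in\mathbb C^d$ therefore determines a unique solution whose only growing term is

$$
v\simeq\mathcal J\,e^{-j_0\bar w},\qquad\text{and for which}\qquad u\simeq\mathcal R\,e^{j_0w}. \tag{4.1}
$$

The components of $\mathcal J$ and $\mathcal R$ label the ends. The source induces a term in $u$ of order $\Omega v\sim r^{-\alpha-1/2}$. This is smaller than the response, $r^{\alpha-1/2}$, so $\mathcal R$ can be read off without any subtraction.

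Define the matrix $G$ by $\mathcal R=m\,G(p^2)\,\mathcal J$. Up to normalization, the fermionic operators have two-point function $p_\mu\sigma^\mu G$ [16]. By supersymmetry, $G$ is then the two-point function of the scalar chiral operators.

Let $u_s$ be an orthonormal basis of zero modes, with $u_s\simeq a_se^{j_0w}$ and $a_s\in\mathbb C^d$. Multiply the second equation in (2.6) by $\bar u_s$, and integrate over the curve truncated at $t=T$ on every end:

$$
\oint_{t=T}\bar u_s\,v\,d\phi=-m\int_{t<T}\Omega\,\bar u_s\,u. \tag{4.2}
$$

As $T\to\infty$, this says that the component of $u$ along $u_s$ is $-2\pi a_s^\dagger\mathcal J/m$. Hence

$$
G(p^2)=\frac{2\pi}{p^2}\sum_{s=1}^na_sa_s^\dagger+O(1),\qquad p^2\to0. \tag{4.3}
$$

The $a_s$ are linearly independent because $h^0(\mathcal E(-1))=0$. They span an $n$-dimensional subspace $V\subset\mathbb C^d$, so all $n$ chiral mesons appear in the pole.

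### 4.2 The two-point function for a small core

On $S_2$ we have $r^2=\rho^2+\mu^2$, where $\rho^2=|z_1|^2+|z_2|^2$. The curve and the flux depend on position only through $x$. For $\rho\gg\epsilon$, the curve therefore consists of $d$ lines with flat connections. On each line, with $\rho=\mu e^t$,

$$
\Omega=R\,\mathrm{sech}\,t .
$$

Thus as $\epsilon/\mu\to0$ the metric (2.4) becomes $d$ round spheres joined at a small core. This limit is taken after $\lambda_t\to\infty$, so the core remains large in string units.

Write $u=e^{j_0w}f$ and $v=e^{-j_0\bar w}g$, where $f$ and $g$ are $\mathbb C^d$-valued functions of $y=\rho^2/(\rho^2+\mu^2)$. With $\omega=mR$, the equations (2.7) become

$$
\frac{df}{dy}=\omega\,y^{-\alpha}(1-y)^{\alpha-1}g,\qquad\frac{dg}{dy}=-\omega\,y^{\alpha-1}(1-y)^{-\alpha}f. \tag{4.4}
$$

The coefficients are integrable, so $f$ and $g$ are continuous on $[0,1]$. The source is $\mathcal J=g(1)$ and the response is $\mathcal R=f(1)$.

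In the core $m\Omega$ is negligible, and the fields must match onto holomorphic sections. We prove in Appendix B that this gives the junction condition

$$
f(0)\in V,\qquad g(0)\in V^\perp. \tag{4.5}
$$

Eliminating $g$ from (4.4) gives $y(1-y)f''+(\alpha-y)f'+\omega^2f=0$. The solutions along $V$ and $V^\perp$ are

$$
\begin{aligned}
V:\quad&f={}_2F_1(\omega,-\omega;\alpha;y),\\
&g=-\frac\omega\alpha\,y^\alpha\,{}_2F_1(\alpha+\omega,\alpha-\omega;1+\alpha;y),\\[4pt]
V^\perp:\quad&f=\frac\omega{1-\alpha}\,y^{1-\alpha}\,{}_2F_1(1-\alpha+\omega,1-\alpha-\omega;2-\alpha;y),\\
&g={}_2F_1(\omega,-\omega;1-\alpha;y).
\end{aligned} \tag{4.6}
$$

We evaluate these at $y=1$ by Gauss's formula. With $\Pi$ the orthogonal projector onto $V$ and $\omega^2=-p^2R^2$, the result is

$$
\boxed{\;G=\frac{R\,\Gamma(\alpha)}{\Gamma(1-\alpha)}\left[\frac{\Gamma(\omega)\Gamma(-\omega)}{\Gamma(\alpha+\omega)\Gamma(\alpha-\omega)}\,\Pi+\frac{\Gamma(1-\alpha+\omega)\Gamma(1-\alpha-\omega)}{\Gamma(1+\omega)\Gamma(1-\omega)}\,(1-\Pi)\right].\;} \tag{4.7}
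$$

The pole at $\omega=0$ contains the $n$ chiral generations. For each $k\geq1$ there are also $n$ massive pairs at $m=k/R$, and $d-n$ massive pairs at $m=(k-\alpha)/R$.

We can check (4.7) in both limits of momentum. At large spacelike $p$, both terms in brackets approach $(p^2R^2)^{-\alpha}$ times their projectors. Then $G\propto(p^2)^{\Delta-2}$ times the identity, as conformal invariance requires for $\Delta=2-\alpha$. At small $p$,

$$
G\to\frac{\Pi}{p^2R\,\Gamma(\alpha)\Gamma(1-\alpha)} .
$$

This agrees with (4.3), since the squared norm of $e^{j_0w}$ on one sphere is $2\pi R\,\Gamma(\alpha)\Gamma(1-\alpha)$.

## 5 The Dual Theory and the Boundary Conditions

### 5.1 A candidate dual

The results above do not rely on a Lagrangian for the dual. There is, however, a natural candidate, which provides an independent check. A D7-brane on $\det M=0$ is expected to correspond to quarks with mass matrix $M$ [8, 18]. We therefore propose

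$$
W=W_{\mathcal N=4}+\tilde Q_iM_{ij}(Z)Q_j+\tilde Q'(Z_3-\mu)Q'+\sum_{i=1}^nX_i\,\tilde Q_iQ'. \tag{5.1}
$$

The $Z_I$ are the adjoint fields, and the $X_i$ are color singlets in the bifundamental of the flavor group. We omit possible singlets in the flavor adjoint, which do not affect the counting below.

In the ultraviolet only the highest-degree terms survive. Setting $\Delta(Z)=1$ and $\Delta(Q_j)=\delta$ gives $\Delta(\tilde Q_i)=1-\delta$ for $i\le n$ and $2-\delta$ for $i>n$. We fix $\delta$ by $a$-maximization [19]. The quarks contribute at order $N$ and the singlets only at order one, so the condition is

$$
(d-n)\left(\delta-\tfrac32\right)^2=n\left(\delta+\tfrac12\right)^2+(d-2n)\left(\delta-\tfrac12\right)^2 .
$$

Its solution is $\delta=1-n/d=1-\alpha$. In the same way $\Delta(Q')=\Delta(\tilde Q')=1$.

Now count single-trace chiral operators, weighting each by $\tau^\Delta$. The F-terms make the $Z_I$ commute, remove $Z_3$, and impose $MQ=\tilde QM=0$. They also remove the $n$ operators $\tilde Q_{i\le n}Q'$. The operators $\tilde Q'Z\cdots ZQ_j$, together with the $X_i$, give

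$$
\tau^{2-\alpha}\left[\frac{(d-n)-(d-2n)\tau-n\tau^2}{(1-\tau)^2}+n\right]=\frac{d\,\tau^{2-\alpha}}{1-\tau}. \tag{5.2}
$$

The operators $\tilde Q_iZ\cdots ZQ'$ give

$$
\tau^{1+\alpha}\left[\frac{n+(d-2n)\tau-(d-n)\tau^2}{(1-\tau)^2}-n\right]=\frac{d\,\tau^{2+\alpha}}{1-\tau}. \tag{5.3}
$$

These reproduce both towers (3.7), including the fractional shift and every multiplicity.

The anomalies also match. The quarks are vector-like, so the $SU(N_1)^3$ anomaly is that of the $X_i$, namely $nN_2$. This is the anomaly of the $n$ massless mesons. As in [7], the chiral modes are associated with singlets, and anomaly matching shows that vector-like quarks alone could not produce them. The singlets are not free fields, since they have dimension $2-\alpha$. In the bulk they are $n$ of the $d$ lowest Kaluza–Klein modes, and no boundary fields are added.

### 5.2 Other boundary conditions

On each end, $j_0$ is the only mode with $|j|<\frac12$. It is therefore the only one that admits the alternative quantization of [20], in which source and response are exchanged. Making this choice on one end forces the section of $\mathcal E$ to vanish there, and lowers the index by one.

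The two choices that treat all ends alike have indices $n$ and $n-d$, so both are chiral. Changing the quantization on exactly $n$ ends gives index zero. These choices define different theories with different flavor anomalies. Within any one of them, no deformation that preserves the flavor group can change the index.

### 5.3 Chiral modes on a compact curve

For model-building one may want chiral modes that no ultraviolet boundary condition can affect. This is guaranteed if $\Sigma$ is compact, which is impossible in $\mathbb C^3$ but possible on the resolved conifold.

Use coordinates $(A_1,A_2,B_1,B_2)$ of weights $(1,1,-1,-1)$, and place the D3-branes at a point away from the D7-branes. The geometry is asymptotically $AdS_5\times T^{1,1}$ and describes a vacuum of a conformal theory [20, 21]. Put $N_f$ D7-branes on each of the surfaces $S_a=\{B_a=0\}$, and $2N_f$ unmagnetized D7-branes on $\{A_1=0\}$. The D7-brane tadpole cancels because $A_1^2B_1B_2$ is a holomorphic function. The first two stacks meet along the compact $\mathbb P^1$.

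Each $S_a$ is $\mathbb C^2$ blown up at a point, and its Kähler form is $U(2)$-invariant. It therefore has the form $J=d(\varrho\,\eta)$. Here $\eta$ is the Hopf connection, with $\int_{\mathbb P^1}d\eta=2\pi$, and $\varrho$ is a radial function that equals $\varrho_0>0$ on the $\mathbb P^1$ and grows as $r^2$. Take

$$
F_a=\nu_a\,\varrho_0\,d(\eta/\varrho). \tag{5.4}
$$

This form is smooth, closed and of type $(1,1)$. It is primitive, because the two cross terms in $F_a\wedge J$ cancel. It falls as $r^{-4}$, has flux $2\pi\nu_a$ through the $\mathbb P^1$, and induces $Q_3=\nu_a^2/2$. Its singular limit on the unresolved conifold appears in [7].

Choose $\nu_1=-\nu_2=n/2$, so that the induced D5-brane charges cancel. Since $S_a$ is not spin, the gauge-invariant flux obeys $\nu_a\in\mathbb Z+\frac12-b$, where $b$ is the period of a flat $B$-field [22]. We take $b=0$ for odd $n$ and $b=\frac12$ for even $n$.

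By (2.2), the fields $\Psi_\pm$ between the first two stacks are sections of $\mathcal O(\pm n-1)$ on $\mathbb P^1$. Hence $n_+=n$ and $n_-=0$, whatever boundary conditions are imposed at infinity.

## 6 Conclusions

Chiral mesons in $AdS_5\times S^5$ do not require an irrelevant deformation. D7-branes of higher degree support flux of finite D3-brane charge, and its holonomy at infinity produces the index (3.9). A Fermat surface meeting a plane gives any prescribed number of generations. The correlator (4.7) interpolates between a conformal ultraviolet and a massless chiral pole. Because $\mathbb C^3$ has no compact curves, the index depends on the quantization of one mode on each end. The conifold construction of §5.3 removes this dependence, at the price of a third stack.

Our results hold in the probe approximation and at leading order in $\alpha'$, so the usual Landau pole at finite $N_a/N$ is neglected. The flux of §3 is shown to exist but is not given in closed form, and the correlator is explicit only for a small core. The superpotential (5.1) is a proposal supported by the checks in §5.1. We have not analyzed the flavor-adjoint sector, which may contain massless deformations of $S_1$. It would be interesting to determine those modes, and to add further stacks and compute Yukawa couplings from the wavefunctions of §3.3.

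## A Existence of the Flux

We drop the label $a$ and work in the unwarped metric. Let $C$ be the curve at infinity of $\bar S$. For a smooth Hermitian metric $\gamma_0$ on $\mathcal L$ over $\bar S$, define

$$
F_0=-i\partial\bar\partial\log\gamma_0-\sigma\,i\partial\bar\partial\log(1+r^2). \tag{A.1}
$$

The last term is a multiple of the Fubini–Study form. Thus $F_0$ is smooth on $\bar S$ and represents $2\pi(c_1-\sigma\mathsf h)$. Its integral over $C$ vanishes by (3.1). By solving a Poisson equation on $C$ and extending the solution smoothly, we can choose $\gamma_0$ so that $F_0$ pulls back to zero on $C$.

Near $C$, choose coordinates $(\zeta_0,\zeta_1)$ with $C=\{\zeta_0=0\}$. Then $z=Z(\zeta_0,\zeta_1)/\zeta_0$, where $Z$ is holomorphic and, by transversality, $Z$ and $\partial Z/\partial\zeta_1$ are linearly independent. It follows that

$$
|\zeta_0|\sim r^{-1},\qquad|d\zeta_0|\sim r^{-2},\qquad|d\zeta_1|\sim r^{-1}.
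$$

The coefficient of $d\zeta_1\wedge d\bar\zeta_1$ in $F_0$ is $O(|\zeta_0|)$, and the other coefficients are bounded. Hence $|F_0|=O(r^{-3})$, and each derivative improves the decay by one power.

Now set $\gamma=\gamma_0(1+r^2)^\sigma e^{-\vartheta}$. Its curvature $F=F_0+i\partial\bar\partial\vartheta$ is primitive if

$$
\nabla^2\vartheta=-2\Lambda F_0, \tag{A.2}
$$

where $\Lambda$ is contraction with the Kähler form. A complex surface in $\mathbb C^3$ is minimal, so $\nabla^2r^2=8$ and $|\nabla r^2|^2\le4r^2$ on $S$. The function $\beta=(1+r^2)^{-1/2}$ therefore obeys

$$
\nabla^2\beta\le-4\beta^3+3r^2\beta^5\le-\beta^3. \tag{A.3}
$$

Choose $K$ such that $|2\Lambda F_0|\le K\beta^3$, and solve (A.2) with zero boundary values on an exhaustion of $S$ by smooth compact domains. By (A.3) and the maximum principle, every solution satisfies $|\vartheta|\le K\beta$. Interior elliptic estimates give a subsequence converging to a smooth solution on $S$. The same estimates on rescaled annuli give $|\nabla^k\vartheta|=O(r^{-1-k})$. This proves (3.2), with relative corrections of order $1/r$ to the power law for $|e|$ on each end of $\Sigma$.

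Finally, $F-F_0$ is the derivative of a one-form of size $O(r^{-2})$. Its boundary contributions to $\int_SF\wedge F$ and $\int_\Sigma F$ are $O(r^{-2})$ and $O(r^{-1})$, respectively. Both integrals may therefore be computed from the class of $F_0$. This gives (3.3). It also gives (3.4), because $[\bar\Sigma]$ is a multiple of $\mathsf h$.

## B The Junction Condition

We show that $G$ converges to (4.7) as $\epsilon\to0$, at fixed $\mu$ and any non-real $m$. This includes all spacelike momenta. Below, $c$ denotes constants independent of $\epsilon$.

**A uniform bound.** Let $v_{\mathcal J}$ be a solution of $D_wv=0$ on the ends with leading term $\mathcal Je^{-j_0\bar w}$. Let $\psi^0$ be $(0,v_{\mathcal J})$, cut off smoothly so that it vanishes for $t<0$. Write the solution (4.1) as $\psi=\psi^0+\psi^1$, with $\psi^1\in H^1$. The imaginary part of $\langle\psi^1,(\mathcal D-m\Omega)\psi^1\rangle$ gives

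$$
|\mathrm{Im}\,m|\,\|\psi^1\|_\Omega\le\big\|\Omega^{-1}(\mathcal D-m\Omega)\psi^0\big\|_\Omega\le c, \tag{B.1}
$$

where we used $|j_0|<\frac12$. Thus $\|\psi\|_\Omega\le c$.

On any region $t\ge T$, the coefficients of the equation converge uniformly, and the limit of $\mathcal D$ is invertible on the cylinder. Hence $\psi^1$ is bounded in $H^1$ there. Along a subsequence, $\psi$ converges on compact sets to a solution on the $d$ spheres with the same source. Its $j_0$ component solves (4.4).

**The condition on $g$.** Rescale the zero mode $u_s$ so that its leading coefficient $a_s$ is independent of $\epsilon$. It is then $(\epsilon/\mu)^{j_0}$ times a fixed section on the curve in $x$-space, and it converges to $a_se^{j_0w}$ at fixed $t$. Since $e^{-2\mathcal A}\le L^2/\mu^2$ and $2j_0+1=2\alpha>0$, scaling gives

$$
\int_{t<T}\Omega|u_s|^2\le c\,e^{2\alpha T}\qquad\text{for }\epsilon\ll\mu e^T, \tag{B.2}
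$$

where the integral includes the core. Apply the Cauchy–Schwarz inequality to (4.2) and let $\epsilon\to0$. This gives $|a_s^\dagger g|\le c\,e^{\alpha T}$ at $t=T$. Sending $T\to-\infty$, we find $g(0)\in V^\perp$.

**The condition on $f$.** By (3.6), a section of $K_{\bar\Sigma}\otimes\mathcal E^{-1}(1)$ defines a global solution $v'$ of $D_wv'=0$ with $v'\simeq a'e^{-j_0\bar w}$. By (3.12) and Riemann–Roch, these sections form a space of dimension $h^1(\mathcal E(-1))=d-n$. The map $v'\mapsto a'$ is injective because $h^1(\mathcal E)=0$. The residue theorem for the holomorphic one-form $\bar v'u_s\,dw$ gives $a'^\dagger a_s=0$. The vectors $a'$ therefore fill $V^\perp$.

The first equation in (2.6) implies

$$
\oint_{t=T}\bar v'\,u\,d\phi=m\int_{t<T}\Omega\,\bar v'\,v. \tag{B.3}
$$

The estimate (B.2) holds for $v'$ with $\alpha$ replaced by $1-\alpha$. As before, we find $a'^\dagger f(0)=0$, so $f(0)\in V$. This establishes (4.5).

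**Convergence of the response.** Apply the identity (B.3) between $t=0$ and $t=\infty$, with $v'$ replaced by $v_{\mathcal J'}$ for arbitrary $\mathcal J'$:

$$
2\pi\,\mathcal J'^\dagger\mathcal R=\oint_{t=0}\bar v_{\mathcal J'}\,u\,d\phi+m\int_{t>0}\Omega\,\bar v_{\mathcal J'}\,v .
$$

The tail of the last integral is uniformly small, by (B.1) and Cauchy–Schwarz, so $\mathcal R\to f(1)$. For non-real $\omega$, neither solution in (4.6) has $g(1)=0$, and the limit is uniquely determined by $\mathcal J$. It is therefore independent of the subsequence, and $G$ converges to (4.7).
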